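\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eff}{\mathrm{eff}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}

\title[Reduction and energy minima for three bodies in $\R^4$]{A short proof of the reduction and of the energy minima of the 3-body problem in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dullin and Scheurle reduced the 3-body problem in $\R^4$ to a Hamiltonian system with 4 degrees of freedom and two angular momentum parameters $\mu_1>\mu_2\ge 0$. They showed that for small $\mu_2/\mu_1>0$ this system has three non-degenerate local minima. We give short proofs of both theorems. The reduced Hamiltonian is read off from the singular value decomposition of a $2\times2$ block of the angular momentum. The minima follow from the implicit function theorem, after a rescaling that turns the leading part of the effective potential into a sum of squares. We also recover the series expansion of the equilibria, their Lyapunov stability, and the existence of balls of initial conditions with bounded orbits.
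\end{abstract}

\maketitle

\section{Introduction}

Let three positive masses $m_i$ with positions $r_i\in\R^4$ move according to
\[
  m_i\ddot r_i=-\nabla_{r_i}V,\qquad V=-\sum_{i<j}\frac{m_im_j}{d_{ij}},\qquad d_{ij}=\|r_i-r_j\|.
\]
In the centre of mass frame the angular momentum is a conserved antisymmetric $4\times4$ matrix, with eigenvalues $\pm i\mu_1,\pm i\mu_2$. Albouy and Chenciner \cite{AC98} found that in this dimension there are relative equilibria whose configurations are balanced but not central.

Our aim is a simpler proof of the two main results of Dullin and Scheurle \cite{DS}. The first \cite[Theorem~2]{DS} is a formula for the fully reduced Hamiltonian in local symplectic coordinates. The second \cite[Theorem~4]{DS} says that for any masses and small $\mu_2/\mu_1>0$ a certain relative equilibrium, with two of the bodies close together, is a minimum of this Hamiltonian. There is one such minimum for each pair of bodies. It follows that in $\R^4$ the unbounded orbits are not dense at negative energy, which answers the 4-dimensional version of a question of Herman \cite{Herman}.

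In \cite{DS} the reduction is done by introducing four angles, inverting an $8\times8$ Jacobian, and restricting to an invariant set which is shown to be symplectic. Here no angles are needed. We choose the moving frame so that the angular momentum seen in it depends on a single scalar. The contribution of the frame to the Liouville form is then a 1-form in one variable, hence closed, and this gives Theorem~\ref{thm:red}. Minimality is proved in \cite{DS} by expanding the equilibrium to high order and applying eigenvalue perturbation theory to a Hessian with diverging entries. Here one substitution removes the divergence, and existence, analyticity and positivity of the Hessian are obtained together in Theorem~\ref{thm:min}. The series expansion plays no role in that proof. We derive it afterwards, in Section~\ref{sec:series}.

The closest other work is by Albouy and Dullin \cite{AD20,AD24}, who prove that the energy attains its infimum for every angular momentum of rank 4. That result needs no smallness assumption, but it concerns the global minimum only and does not give three minima or their non-degeneracy. Schmah and Stoica \cite{SS} reduce by the subgroup $SO(2)\times SO(2)$. Dullin and Montgomery \cite{DM} describe the reduced spaces globally by means of coadjoint orbits.

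Several ingredients below are borrowed. The frame in the plane of the triangle, the effective potential, the small parameter $u$ and the picture of two nested Kepler motions are those of \cite{DS}, and we keep their notation where possible. Fixing a frame by means of the angular momentum is the idea of Jacobi's elimination of the nodes \cite{Jacobi}; see \cite{Zhao} for a modern account in $\R^3$. Rescaling a hierarchical system before applying the implicit function theorem is a classical device of celestial mechanics. What is new is the normal form of Lemma~\ref{lem:frame} with its use in Theorem~\ref{thm:red}, the exact inequality of Lemma~\ref{lem:kin}, and the substitution of Lemma~\ref{lem:scale}. No result of \cite{DS,AD20,AD24} is used in the proofs.

\section{Translation Reduction}

We keep the centre of mass at rest at the origin and put
\[
  a_2=\frac{m_2}{m_2+m_3},\quad a_3=\frac{m_3}{m_2+m_3},\quad
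  \nu_1=\frac{m_2m_3}{m_2+m_3},\quad \nu_2=\frac{m_1(m_2+m_3)}{m_1+m_2+m_3}.
\]
The Jacobi vectors $x_1=r_2-r_3$ and $x_2=r_1-a_2r_2-a_3r_3$ have conjugate momenta $y_i=\nu_i\dot x_i$, and the Hamiltonian is
\begin{equation}\label{eq:H}
  H=\frac{\|y_1\|^2}{2\nu_1}+\frac{\|y_2\|^2}{2\nu_2}+V(\|x_1\|^2,\|x_2\|^2,x_1\cdot x_2).
\end{equation}
Until Section~\ref{sec:min}, $V$ may be any smooth function of these scalar products. In terms of the $4\times2$ matrices $X=(x_1,x_2)$ and $Y=(y_1,y_2)$, the Liouville form and the angular momentum are
\[
  \lambda=\tr(Y^tdX),\qquad L=XY^t-YX^t .
\]
The group $SO(4)$ acts by left multiplication on $X$ and $Y$, and by conjugation on $L$. Recall that two antisymmetric $4\times4$ matrices are conjugate under $SO(4)$ if and only if they have the same values of $\tr L^2$ and of $\Pf L=L_{12}L_{34}-L_{13}L_{24}+L_{14}L_{23}$.

\section{Rotation Reduction}

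Suppose that $x_1,x_2$ are linearly independent, and choose $M\in SO(4)$ whose first two columns span their plane. In $2\times2$ blocks,
\begin{equation}\label{eq:frame}
  X=M\begin{pmatrix}Q\\0\end{pmatrix},\quad Y=M\begin{pmatrix}P\\Z\end{pmatrix},\qquad
  Q=\begin{pmatrix}q_1&q_3\\q_2&q_4\end{pmatrix},\quad P=\begin{pmatrix}p_1&p_3\\p_2&p_4\end{pmatrix}.
\end{equation}
Put $A=\frac12\det Q$ and $L_3=q_1p_2-q_2p_1+q_3p_4-q_4p_3$. Block multiplication gives
\begin{equation}\label{eq:body}
  M^tLM=\begin{pmatrix}L_3J&QZ^t\\-ZQ^t&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
We are still free to rotate the first two and the last two columns of $M$, and will use this to make $QZ^t$ diagonal.

Fix $\mu_1>\mu_2\ge0$ and let $\Sigma=\mu_1+\mu_2$, $\Delta=\mu_1-\mu_2$. For $|\ell|\le\Delta$ define
\begin{equation}\label{eq:k}
  L_s=\sqrt{\Sigma^2-\ell^2},\quad L_d=\sqrt{\Delta^2-\ell^2},\quad
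  k_1=\tfrac12(L_s+L_d),\quad k_2=\tfrac12(L_s-L_d),
\end{equation}
and
\[
  K(\ell)=\diag(k_2,k_1),\qquad \Lambda(\ell)=\begin{pmatrix}\ell J&K(\ell)\\-K(\ell)&0\end{pmatrix}.
\]
The matrix $L_0=\Lambda(0)$ has eigenvalues $\pm i\mu_1,\pm i\mu_2$. Any angular momentum with these eigenvalues becomes $L_0$ after an orthogonal change of coordinates in $\R^4$. The stabiliser of $L_0$ in $SO(4)$ is the torus $T=SO(2)\times SO(2)$ of rotations in its two invariant planes. Finally let
\[
  D=\{(q,p)\in\R^8 : A\ne0,\ |L_3|<\Delta\}.
\]

\begin{Lemma}\label{lem:frame}
There is a smooth curve $M(\ell)\in SO(4)$, $|\ell|<\Delta$, with $M(\ell)^tL_0M(\ell)=\Lambda(\ell)$. For $(q,p)\in D$ let $\Phi(q,p)$ be the state \eqref{eq:frame} with
\[
  M=M(L_3),\qquad Z=K(L_3)\,Q^{-t}.
\]
This state has angular momentum $L_0$. Conversely, a non-collinear state with angular momentum $L_0$ satisfies $|L_3|\le\Delta$, and it lies in $T\cdot\Phi(D)$ if $|L_3|<\Delta$.
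\end{Lemma}
\begin{proof}
For arbitrary real $\ell,k_1,k_2$, a matrix of the shape of $\Lambda$ has $\Pf\Lambda=-k_1k_2$ and $\tr\Lambda^2=-2(\ell^2+k_1^2+k_2^2)$. So it is conjugate to $L_0$ if and only if $k_1k_2=\mu_1\mu_2$ and $\ell^2+k_1^2+k_2^2=\mu_1^2+\mu_2^2$, that is,
\begin{equation}\label{eq:inv}
  (k_1+k_2)^2=\Sigma^2-\ell^2,\qquad (k_1-k_2)^2=\Delta^2-\ell^2 .
\end{equation}
Hence $\Lambda(\ell)$ is a smooth curve in the conjugacy class of $L_0$. The map $M\mapsto M^tL_0M$ is a fibre bundle over this class, so the curve has a smooth lift $M(\ell)$. By \eqref{eq:body} the state $\Phi(q,p)$ has angular momentum $L_0$.

Conversely, write a non-collinear state with angular momentum $L_0$ as in \eqref{eq:frame}. Replacing $M$ by $M\diag(R_1,R_2)$ with $R_i\in SO(2)$ replaces $QZ^t$ by $R_1^tQZ^tR_2$. By the singular value decomposition we can therefore arrange that $QZ^t=\diag(k_2,k_1)$ with $k_1\ge|k_2|$. Then \eqref{eq:inv} holds with $\ell=L_3$, which forces $|L_3|\le\Delta$ and \eqref{eq:k}. If $|L_3|<\Delta$, then $M$ and $M(L_3)$ both conjugate $L_0$ to $\Lambda(L_3)$, so $M\in T\cdot M(L_3)$.
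\end{proof}

Let $\mathcal P$ be the open set of non-collinear states for which $x_1,x_2,y_1,y_2$ span at least three dimensions. It contains $\Phi(D)$ because $k_1>0$, and $SO(4)$ acts freely on it. By the Marsden--Weinstein theorem \cite{MW}, the \emph{reduced space} $(\mathcal P\cap\{L=L_0\})/T$ is a manifold of dimension $16-6-2=8$. It carries a unique symplectic form whose pull-back under the quotient map $\pi$ is the restriction of $d\lambda$, and $\pi$ maps solutions of \eqref{eq:H} to solutions of the induced Hamiltonian system.

\begin{Theorem}\label{thm:red}
For $\mu_1>\mu_2\ge0$ the map $\pi\circ\Phi$ is a local symplectic diffeomorphism from $(D,\sum dp_i\wedge dq_i)$ to the reduced space. In the local coordinates $(q,p)$ the reduced Hamiltonian is
\begin{equation}\label{eq:Hred}
\begin{split}
  H={}&\frac{1}{2\nu_1}\bigl(p_1^2+p_2^2+f(q_3,q_4)\bigr)+\frac{1}{2\nu_2}\bigl(p_3^2+p_4^2+f(q_1,q_2)\bigr)\\
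  &+V(q_1^2+q_2^2,\,q_3^2+q_4^2,\,q_1q_3+q_2q_4),
\end{split}
\end{equation}
where, with $L_s$ and $L_d$ evaluated at $\ell=L_3$,
\[
  f(q_i,q_j)=\frac{(L_d+L_s)^2q_i^2+(L_d-L_s)^2q_j^2}{16A^2}.
\]
\end{Theorem}
\begin{proof}
The matrix of 1-forms $\Xi=dM\,M^t$ is antisymmetric, so \eqref{eq:frame} gives
\[
  \Phi^*\lambda=\tr(P^tdQ)+\tr(Y^t\,\Xi X)=\sum p_i\,dq_i+\tfrac12\tr(\Xi L_0).
\]
Since $M$ depends on $L_3$ only, the last term has the form $\varphi(L_3)\,dL_3$ and is closed. Thus $\pi\circ\Phi$ pulls the reduced symplectic form back to $\sum dp_i\wedge dq_i$. This form is non-degenerate, so $\pi\circ\Phi$ is an immersion, and it is a local diffeomorphism because both spaces have dimension 8. Finally, the columns of
\[
  Z=KQ^{-t}=\frac1{2A}\begin{pmatrix}k_2q_4&-k_2q_2\\-k_1q_3&k_1q_1\end{pmatrix}
\]
have squared lengths $f(q_3,q_4)$ and $f(q_1,q_2)$. Inserting \eqref{eq:frame} into \eqref{eq:H} gives \eqref{eq:Hred}.
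\end{proof}

This is the Hamiltonian of \cite[Theorem~2]{DS}. The condition $|L_3|<\Delta$ is implicit there, since it is needed for $L_d$ to be real and smooth.

\section{Effective Potential}

Define
\[
  E(p)=\frac{p_1^2+p_2^2}{2\nu_1}+\frac{p_3^2+p_4^2}{2\nu_2},\qquad
  s_1=\frac{q_1^2/\nu_2+q_3^2/\nu_1}{4A^2},\qquad s_2=\frac{q_2^2/\nu_2+q_4^2/\nu_1}{4A^2}.
\]
Then \eqref{eq:Hred} reads $H=E+\frac12(k_1^2s_1+k_2^2s_2)+V$. The effective potential is its value at $p=0$,
\[
  V_\eff(q)=\tfrac12(\mu_1^2s_1+\mu_2^2s_2)+V .
\]

\begin{Lemma}\label{lem:kin}
Wherever $\mu_2^2s_2\ge\mu_1^2s_1$ we have $H\ge E+V_\eff$. Consequently, if $q^*$ is a critical point of $V_\eff$ with positive definite Hessian and $\mu_2^2s_2>\mu_1^2s_1$ at $q^*$, then $(q^*,0)$ is a critical point of $H$ with positive definite Hessian.
\end{Lemma}
\begin{proof}
By \eqref{eq:k}, $k_1k_2=\mu_1\mu_2$ and $0<k_1\le\mu_1$. Hence
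\[
  H-E-V_\eff=\frac{\mu_1^2-k_1^2}{2k_1^2}\,\bigl(\mu_2^2s_2-k_1^2s_1\bigr)\ge0 .
\]
This difference is non-negative near $(q^*,0)$ and vanishes at that point. So its gradient there is zero and its Hessian is positive semi-definite. It remains to add $E+V_\eff$, which has a critical point with positive definite Hessian at $(q^*,0)$.
\end{proof}

\section{Minima for general masses}\label{sec:min}

From now on $\mu_2>0$ and the potential is Newtonian. With $g_1=m_2m_3$ and $g_2=m_1(m_2+m_3)$,
\[
  V=-\frac{g_1}{d_{23}}-g_2\Bigl(\frac{a_3}{d_{13}}+\frac{a_2}{d_{12}}\Bigr),\qquad
  d_{23}=\|x_1\|,\quad d_{13}=\|x_2+a_2x_1\|,\quad d_{12}=\|x_2-a_3x_1\|.
\]
We expect $x_1$ and $x_2$ to be close to circular Kepler motions with angular momenta $\mu_2$ and $\mu_1$, respectively. The radii of these motions, and the small parameter, are
\[
  \rho_1=\frac{\mu_2^2}{\nu_1g_1},\qquad \rho_2=\frac{\mu_1^2}{\nu_2g_2},\qquad u=\sqrt{\rho_1/\rho_2}.
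\]
Thus $u$ is a constant multiple of $\mu_2/\mu_1$. The scaling $(q,p,\mu_i)\mapsto(cq,c^{-1/2}p,c^{1/2}\mu_i)$ divides $H$ by $c$, multiplies $\rho_i$ by $c$ and preserves $u$. So we may normalise $\rho_2=1$, and then
\begin{equation}\label{eq:Veff}
  V_\eff=\frac1{8A^2}\Bigl(g_2q_1^2+\frac{g_2\nu_2}{\nu_1}q_3^2+\frac{g_1\nu_1}{\nu_2}u^2q_2^2+g_1u^2q_4^2\Bigr)+V .
\end{equation}

\begin{Lemma}\label{lem:scale}
Under the substitution
\begin{equation}\label{eq:sub}
  q_1=u^2(1+uz_1),\qquad q_2=u^3z_2,\qquad q_3=u^2z_3,\qquad q_4=1+z_4
\end{equation}
we have $V_\eff=-\frac12g_1u^{-2}-\frac12g_2+W(z,u)$, where $W$ is analytic near $(z,u)=(0,0)$ and
\[
  W(z,0)=\frac{g_1}2\bigl(z_1^2+z_2^2\bigr)+\frac{g_2}{2(1+z_4)^2}\Bigl(\frac{\nu_2}{\nu_1}z_3^2+z_4^2\Bigr).
\]
\end{Lemma}
\begin{proof}
In this proof $O(u^n)$ stands for $u^n$ times a function analytic near $(z,u)=(0,0)$. We have
\[
  2A=q_1q_4\bigl(1+O(u^3)\bigr),\qquad d_{23}=u^2\sqrt{(1+uz_1)^2+(uz_2)^2},\qquad d_{13},\,d_{12}=q_4+O(u^2).
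\]
The fourth term in the bracket of \eqref{eq:Veff} and the attraction of $m_2$ and $m_3$ together give
\[
  \frac{g_1}{u^2}\left(\frac1{2(1+uz_1)^2}-\frac1{\sqrt{(1+uz_1)^2+(uz_2)^2}}\right)+O(u)
  =-\frac{g_1}{2u^2}+\frac{g_1}2\bigl(z_1^2+z_2^2\bigr)+O(u),
\]
by Taylor expansion to second order in $(uz_1,uz_2)$. The first term and the other two attractions give
\[
  \frac{g_2}{2q_4^2}-\frac{g_2}{q_4}+O(u^2)=-\frac{g_2}2+\frac{g_2z_4^2}{2q_4^2}+O(u^2).
\]
The second term gives $g_2\nu_2z_3^2/(2\nu_1q_4^2)+O(u)$, and the third gives $O(u^4)$.
\end{proof}

\begin{Theorem}\label{thm:min}
For any positive masses and all sufficiently small $u>0$, the reduced Hamiltonian \eqref{eq:Hred} has a critical point $(q^*,0)$ with positive definite Hessian. This relative equilibrium is therefore a strict local minimum. The vector $q^*/\rho_2$ is an analytic function of $u$ near $u=0$, and
\begin{equation}\label{eq:rough}
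  q^*/\rho_2=\bigl(u^2+O(u^4),\ O(u^4),\ O(u^3),\ 1+O(u)\bigr).
\end{equation}
Permuting the bodies gives three distinct such minima for every sufficiently small $\mu_2/\mu_1>0$.
\end{Theorem}
\begin{proof}
The function $W(\cdot,0)$ has a critical point at $z=0$ with Hessian $\diag(g_1,g_1,g_2\nu_2/\nu_1,g_2)$. By the implicit function theorem, for small $|u|$ the function $W(\cdot,u)$ has a unique critical point $z(u)$ in a fixed neighbourhood of $0$. It is analytic in $u$ with $z(0)=0$, and its Hessian is positive definite by continuity. For $u>0$ the substitution \eqref{eq:sub} is an invertible affine map. So $z(u)$ gives a critical point $q^*$ of $V_\eff$ with positive definite Hessian, which satisfies \eqref{eq:rough}. At this point $\mu_1^2s_1\to g_2$ and $\mu_2^2s_2\sim g_1u^{-2}$ as $u\to0$, so Lemma~\ref{lem:kin} applies.

The reduced space and its energy function do not depend on which pair of bodies is used to define $x_1$. By \eqref{eq:rough} that pair spans the shortest side of the triangle, so the three choices give different minima.
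\end{proof}

The equilibrium of \cite[Theorem~4]{DS} is specified by a power series in the same parameter $u$, for which $z\to0$ as $u\to0$. The solution given by the implicit function theorem is unique, also among formal power series with $z(0)=0$. Hence that series converges, its sum is $q^*$, and \cite[Theorem~4]{DS} is proved.

If $m_2=m_3$, then $V_\eff$ is invariant under $(q_2,q_3)\mapsto(-q_2,-q_3)$. Uniqueness then gives $q_2^*=q_3^*=0$, and we obtain the isosceles minimum of \cite[Theorem~3]{DS}.

For $\rho_2=1$ the proof also shows that, as a quadratic form, the Hessian of $V_\eff$ at $q^*$ agrees with
\[
  \diag\bigl(g_1u^{-6},\ g_1u^{-6},\ g_2\nu_2\nu_1^{-1}u^{-4},\ g_2\bigr)
\]
up to a factor $1+O(u)$. By the min-max principle these four entries are the leading terms of its eigenvalues, in agreement with \cite{DS}.

\section{Series expansion of the equilibrium}\label{sec:series}

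For completeness we derive all the coefficients of $q^*$ that are displayed in \cite{DS}. Put $\beta=m_1/(m_2+m_3)$, $\gamma=a_2a_3$ and $\delta=a_2-a_3$.

\begin{Lemma}\label{lem:series}
With $\rho_2=1$, the components of $q^*$ are
\begin{align*}
  q_1&=u^2-\beta u^8+O(u^{12}),\\
  q_2&=\tfrac32\beta\delta\,u^{10}\bigl(1-\tfrac14(5+14\gamma)u^4\bigr)+O(u^{16}),\\
  q_3&=-\tfrac32(\nu_1/\nu_2)\beta\delta\,u^{12}\bigl(1-\tfrac54(1+4\gamma)u^4\bigr)+O(u^{18}),\\
  q_4&=1+\tfrac32\gamma u^4+O(u^8).
\end{align*}
\end{Lemma}
\begin{proof}
Let $N=\diag(\nu_1,\nu_2)$, $K_0=\diag(\mu_2,\mu_1)$, and let $S=QNQ^t$ be the inertia tensor. Then $V_\eff=\frac12\tr(K_0^2S^{-1})+V$. The gradient of $V$ with respect to $Q$ is $QG$, where $G$ is symmetric with
\begin{gather*}
  G_{11}=g_1\bigl(d_{23}^{-3}+\beta a_2d_{13}^{-3}+\beta a_3d_{12}^{-3}\bigr),\qquad
  G_{12}=g_1\beta\bigl(d_{13}^{-3}-d_{12}^{-3}\bigr),\\
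  G_{22}=g_2\bigl(a_3d_{13}^{-3}+a_2d_{12}^{-3}\bigr).
\end{gather*}
So the equilibrium condition is $S^{-1}K_0^2S^{-1}QN=QG$. Multiplying on the right by $Q^t$ shows that $S^{-1}K_0^2$ is symmetric. Since $\mu_1\ne\mu_2$, $S$ is diagonal, as is known from \cite{AC98,DS}. This means
\begin{equation}\label{eq:q3}
  q_3=-\frac{\nu_1q_1q_2}{\nu_2q_4}.
\end{equation}
With $\omega_1=\mu_1/S_{22}$ and $\omega_2=\mu_2/S_{11}$, three entries of the equilibrium condition read
\begin{equation}\label{eq:three}
  \nu_1\omega_2^2=G_{11}+G_{12}\frac{q_3}{q_1},\qquad
  \nu_2\omega_1^2=G_{22}+G_{12}\frac{q_2}{q_4},\qquad
  q_2=\frac{-G_{12}\,q_4}{G_{11}-\nu_1\omega_1^2}.
\end{equation}
By \eqref{eq:rough} we have $G_{12}=O(u^4)$, $G_{11}\sim g_1u^{-6}$ and $\omega_1=O(1)$. Hence $q_2=O(u^{10})$ and $q_3=O(u^{12})$. Up to factors $1+O(u^{16})$ we then have $d_{23}=q_1$, $\nu_1\omega_2^2=g_1u^2q_1^{-4}$ and $\nu_2\omega_1^2=g_2q_4^{-4}$. With $\tau=q_1^2/q_4^2=O(u^4)$ we also have
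\[
  d_{13}^2=q_4^2(1+a_2^2\tau)+O(u^{10}),\qquad d_{12}^2=q_4^2(1+a_3^2\tau)+O(u^{10}).
\]
The second equation of \eqref{eq:three} becomes $1/q_4=1-\frac32\gamma\tau+O(u^8)$, so $q_4=1+O(u^4)$. The first then becomes $u^2=q_1+\beta q_1^4+O(u^{12})$. These two relations give the expansions of $q_1$ and $q_4$. Finally
\[
  G_{12}=-\tfrac32g_1\beta\delta\,q_4^{-3}\,\tau\bigl(1-\tfrac54(1-2\gamma)\tau\bigr)+O(u^{10}),\qquad
  G_{11}-\nu_1\omega_1^2=g_1u^{-6}\bigl(1+O(u^6)\bigr).
\]
Now the third equation of \eqref{eq:three} gives $q_2$, and \eqref{eq:q3} gives $q_3$.
\end{proof}

\section{Stability and bounded orbits}

The last step is Dirichlet's stability argument, with the angular momentum as a parameter.

\begin{Corollary}
For small $u>0$ the equilibrium of Theorem~\ref{thm:min} is Lyapunov stable in the reduced system. In the 16-dimensional phase space of \eqref{eq:H} there is an open ball of states of negative energy whose orbits exist for all time, stay away from collisions and are bounded.
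\end{Corollary}
\begin{proof}
Write $H_\mu$ for \eqref{eq:Hred} with parameters $\mu=(\mu_1,\mu_2)$, and let $w^*=(q^*,0)$. By Lemma~\ref{lem:scale}, $H_\mu(w^*)<0$. For any sufficiently small closed ball $B\subset D$ centred at $w^*$ there is an $h<0$ with $H_\mu(w^*)<h<\min_{\partial B}H_\mu$. By continuity,
\[
  H_{\mu'}(w)<h<\min_{\partial B}H_{\mu'}
\]
for all $(w,\mu')$ close to $(w^*,\mu)$. By conservation of energy the orbit of $w$ under $H_{\mu'}$ stays in $B$ for all time. Taking $\mu'=\mu$ proves Lyapunov stability.

Every state close to $\Phi(w^*)$ is, up to a rotation, described by such a pair $(w,\mu')$. Indeed, the eigenvalues of $L$ vary continuously and $\Pf L$ stays negative. The frame constructed in the proof of Lemma~\ref{lem:frame} can also be chosen continuously, because the singular values $k_1$ and $k_2$ are distinct. The orbit of such a state therefore remains in a compact set of non-collinear states.
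\end{proof}

\begin{thebibliography}{MW74}

\bibitem[AC98]{AC98}
A.~Albouy and A.~Chenciner, \emph{Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. \textbf{131} (1998), 151--184.

\bibitem[AD20]{AD20}
A.~Albouy and H.~R. Dullin, \emph{Relative equilibria of the 3-body problem in $\R^4$}, J. Geom. Mech. \textbf{12} (2020), 323--341; arXiv:2002.00649.

\bibitem[AD24]{AD24}
A.~Albouy and H.~R. Dullin, \emph{Bounded orbits for three bodies in $\R^4$}, Geometric Mechanics (2024), doi:10.1142/S2972458924500035; arXiv:2309.14579.

\bibitem[DM25]{DM}
H.~R. Dullin and R.~Montgomery, \emph{The $N$-body problem on coadjoint orbits}, arXiv:2504.01272.

\bibitem[DS20]{DS}
H.~R. Dullin and J.~Scheurle, \emph{Symmetry reduction of the 3-body problem in $\R^4$}, J. Geom. Mech. \textbf{12} (2020), 377--394; arXiv:1908.04496. Theorem numbers refer to the arXiv version.

\bibitem[Her98]{Herman}
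M.~Herman, \emph{Some open problems in dynamical systems}, Proceedings of the International Congress of Mathematicians (Berlin, 1998), Doc. Math., Extra Vol.~II, 797--808.

\bibitem[Jac43]{Jacobi}
C.~G.~J. Jacobi, \emph{Sur l'\'elimination des noeuds dans le probl\`eme des trois corps}, J. Reine Angew. Math. \textbf{26} (1843), 115--131.

\bibitem[MW74]{MW}
J.~Marsden and A.~Weinstein, \emph{Reduction of symplectic manifolds with symmetry}, Rep. Math. Phys. \textbf{5} (1974), 121--130.

\bibitem[SS19]{SS}
T.~Schmah and C.~Stoica, \emph{On the $n$-body problem in $\R^4$}, arXiv:1907.08746.

\bibitem[Zha14]{Zhao}
L.~Zhao, \emph{Partial reduction and Delaunay/Deprit variables}, arXiv:1401.6068.

\end{thebibliography}

\end{document}
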